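# Optimal non-adaptive reconstruction of weighted graphs in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hidden graph has $n$ vertices and at most $m$ edges, with arbitrary nonzero real weights. An additive query returns the total weight inside a chosen vertex set. The optimal number of queries is $\Theta(m\log n/\log m)$. Previous polynomial-time algorithms attaining this bound are adaptive and randomized. We attain it non-adaptively, with one randomly generated list of queries from which every such graph is decoded in polynomial time. We also attain it deterministically when the weights are positive, and when $m\ge n^{1+\varepsilon}$. For the underlying coin weighing problem, we give a polynomial-time, query-optimal algorithm that is both deterministic and non-adaptive, for all $n,m$ and all real weights.

## 1. Introduction

In *graph finding*, a graph on $[n]$ with at most $m$ edges and nonzero real edge weights is hidden. The *additive query* $Q(S)$ returns the total weight of the edges with both ends in $S$. The task is to find all edges and their weights.

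In *coin weighing*, an $m$-sparse vector $x\in\mathbb R^n$ (one with at most $m$ nonzero entries) is hidden, and a query returns $\sum_{i\in S}x_i$.

Both problems require $\Omega(m\log n/\log m)$ queries. A dimension count gives $\Omega(m)$, and counting unweighted instances gives the rest.

### Previous results

- Choi and Kim [8] and Bshouty and Mazzawi [5, 6] showed that $O(m\log n/\log m)$ non-adaptive queries suffice. Their proofs are probabilistic and give no polynomial-time decoder.
- For unweighted instances, Bshouty [3] (coins) and Mazzawi [17] (graphs) gave optimal deterministic adaptive polynomial-time algorithms.
- For positive real weights, Bshouty and Mazzawi [4] gave a deterministic adaptive polynomial-time algorithm with $O(m\log n/\log m+m\log\log m)$ queries.
- For weights with $\alpha\le |w|\le\beta$, Kim [14] gave randomized adaptive polynomial-time algorithms with $O(m\log(\beta/\alpha)\log n/\log m)$ queries. He asked whether the restriction on the weights can be removed. He also asked for an optimal deterministic polynomial-time coin weighing algorithm, even for positive weights.
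- Choi [7] answered the first question. His polynomial-time algorithms use $O(m\log n/\log m)$ queries for arbitrary real weights. They are randomized and adaptive.
- For non-adaptive coin weighing in polynomial time, compressed sensing with binary matrices uses $O(m\log(2n/m))$ queries [1]. For $0/1$ coins with $m=n^\theta$, Hahn-Klimroth and Müller [13] recover a random instance with high probability from $O(m)$ random queries.

To my knowledge, [7] and [4] are the best previous randomized and deterministic polynomial-time results for real weights.

### New results

**Theorem 1 (graphs).** *Let $2\le m\le\binom n2$. Each of the following uses $O(m\log n/\log m)$ additive queries and polynomial time.*

**(a)** *Fix $c\ge1$. A randomized algorithm, given only $n$ and $m$, outputs a list of queries and a deterministic decoder. With probability at least $1-m^{-c}$, the decoder recovers **every** graph with at most $m$ edges and arbitrary real weights from its answers to this one list.*

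**(b)** *If the weights are positive, a deterministic algorithm finds the graph in three rounds of queries.*

**(c)** *Fix $\varepsilon>0$. If $m\ge n^{1+\varepsilon}$, a deterministic non-adaptive algorithm finds the graph, for arbitrary real weights.*

**Theorem 2 (coins).** *For all $2\le m\le n$, one can construct in deterministic polynomial time a $0/1$ matrix $A$ with $n$ columns and $O(m\log n/\log m)$ rows, such that every $m$-sparse $x\in\mathbb R^n$ can be recovered from $Ax$ in deterministic polynomial time.*

Theorem 1(a) strengthens the theorems of Kim and Choi in two ways. It removes adaptivity, and one random choice serves all graphs. Theorem 1(b) removes the $m\log\log m$ term of [4]. Theorem 2 answers Kim's second question, without needing positivity or adaptivity.

I do not obtain a deterministic algorithm for signed graphs outside the range of (c). The only randomness in (a) is the choice of two expander graphs. The implied constants are very large and have not been optimized.

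**Model.** Arithmetic operations and comparisons on real numbers have unit cost. For rational weights, the algorithms also have polynomial bit complexity. Logarithms are to base 2 unless a base is shown.

**Outline.** Section 2 is the core. It shows that Vandermonde columns over a suitable finite field are linear images of $0/1$ vectors of optimal length. This makes algebraic decoding available modulo a prime. Section 3 passes from residues to real weights. Section 4 recovers sparse matrices with few rows, which gives Theorems 2 and 1(c). Sections 5 and 6 reduce general graphs to such matrices.

Realizing large coefficients by $0/1$ columns goes back to Lindström [16], and working modulo a prime of size $m^{\Theta(1)}$ follows [6]. Other borrowed ideas are credited where they are used.

## 2. Encoding Vandermonde columns by 0/1 vectors

**Proposition 3.** *Given $k,n\ge2$, one can construct the following deterministically in time polynomial in $k$ and $n$:*

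- *an odd prime $p$ and fields $\mathbb F_p\subseteq L_0\subset L$, with $[L:L_0]=2$, $|L_0|\ge n$ and $|L|\le (kn)^{O(1)}$;*
- *an integer $t=O(k\lceil\log n/\log k\rceil)$ and a matrix $T\in L^{k\times t}$;*
- *for all $c,x\in L$, a vector $b(c,x)\in\{0,1\}^t$ such that*

$$T\,b(c,x)=c\,(1,x,\dots,x^{k-1})^{\mathsf T}.$$

Put $d=\lceil k^{1/8}\rceil$ and $D=8d$. Choose a prime $p$ with $20D\le p\le40D$, so that $p^8=\Theta(k)$. All fields in this section have characteristic $p$.

For a point $\xi$ with eight coordinates, let $\mu(\xi)$ be the vector of the values at $\xi$ of all monomials of total degree at most $D$. Writing exponents in base $d$ shows that $1,x,\dots,x^{k-1}$ occur, in fixed positions, among the entries of

$$\mu(x,x^d,\dots,x^{d^7}).\tag{1}$$

For a finite field $K$, let $\Sigma_r(K)$ be the set of $K$-linear combinations of at most $r$ vectors $\mu(\xi)$ with $\xi\in K^8$.

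### 2.1 Removing coefficients

The first lemma uses the line identity familiar from local decoding of Reed–Muller codes.

**Lemma 4.** *Given $w\in\Sigma_r(\mathbb F_p)$ as an explicit combination, with $r\le p^5$, one can find in time $p^{O(1)}$ a set $S\subseteq\mathbb F_p^8$ with $w=\sum_{z\in S}\mu(z)$.*

*Proof.* A univariate polynomial of degree at most $p-2$ sums to zero over $\mathbb F_p$. Hence $\mu$ sums to zero over every affine line. Call a line through $z$, with $z$ removed, a *punctured line at $z$*. The sum of $\mu$ over it is $-\mu(z)$.

Write $w=-\sum_{j\le r}n_j\mu(z_j)$ with integers $0\le n_j<p$. For each $j$, choose $n_j$ punctured lines at $z_j$, so that all chosen sets are pairwise disjoint. This can be done greedily. Fewer than $rp^2\le p^7$ points are ever used, while at each point there are $(p^8-1)/(p-1)>p^7$ pairwise disjoint punctured lines. Let $S$ be the union of the chosen sets. ∎

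### 2.2 Descending to a subfield

Let $K\subseteq K'$ be finite fields. An *$(a,r)$-descent from $K'$ to $K$* is a list $\beta_1,\dots,\beta_a\in K'$ such that, for all $c\in K'$ and $\xi\in (K')^8$, there is a representation

$$c\,\mu(\xi)=\sum_{i=1}^a\beta_iw_i\qquad\text{with }w_i\in\Sigma_r(K).\tag{2}$$

The $\beta_i$ do not depend on $c$ or $\xi$. To *compute* a descent is to find the list together with a representation for each pair $(c,\xi)$.

Descents compose. By substituting one representation into the other, an $(a,r)$-descent from $K''$ to $K'$ and an $(a',r')$-descent from $K'$ to $K$ give an $(aa',rr')$-descent from $K''$ to $K$.

The substitution (1) and the next lemma come from algorithms for polynomial evaluation [2, 21].

**Lemma 5.** *If $[K':K]=e$ and $|K|>(e-1)D$, then an $(e,(e-1)D+1)$-descent can be computed in time polynomial in $|K'|$ and $D$.*

*Proof.* Let $K'=K(\theta)$. Write $\xi=\mathbf f(\theta)$, where $\mathbf f\in K[Z]^8$ has degree less than $e$. The entries of $\mu(\mathbf f(Z))$ have degree at most $(e-1)D$. By Lagrange interpolation, $c\mu(\xi)$ is a $K'$-linear combination of $(e-1)D+1$ vectors $\mu(\mathbf f(z))$ with $z\in K$. Expand the coefficients in a basis $\beta_1,\dots,\beta_e$ of $K'$ over $K$. ∎

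Lemmas 4 and 5 already suffice when $n\le k^{O(1)}$, after enlarging $p$ by a constant factor. For larger $n$ we need descents with $a=O(e)$ and with $r$ independent of $e$. We obtain them by interpolating on curves, in the spirit of Chudnovsky and Chudnovsky [9].

We use three facts about a function field of genus $g$ over a finite field.

- **(F1)** A divisor of degree $j\ge2g-1$ has a Riemann–Roch space of dimension $j+1-g$. In particular, at any rational place, every $j\ge2g$ is the pole order of a function with no other poles [20, Ch. 1].
- **(F2)** There is a place of degree $e$ for every $e\ge4g+3$ [20, Cor. 5.2.10].
- **(F3)** For every $i\ge1$ there is a function field over $\mathbb F_{p^2}$ of genus at most $p^i$ with at least $(p-1)p^i$ rational places (Garcia and Stichtenoth [12]).

**Lemma 6.** *Let $[K':K]=e$ and $|K|\ge D^2$. Suppose a function field over $K$ of genus $g$ has a place of degree $e$ and at least $8e+1$ rational places, and that $e\ge\max(D,2gD)$. Then there is an $(8e,D^2)$-descent from $K'$ to $K$.*

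*Proof.* Let $P$ be the place of degree $e$, and identify its residue field with $K'$ over $K$. Let $P_\infty,P_1,\dots,P_{8e}$ be distinct rational places. Let $\mathcal L_j$ be the Riemann–Roch space of $jP_\infty$. Put $\gamma=\lceil e/D\rceil$. Then $\gamma\ge2g$ and $e\le D\gamma<2e$.

*Step 1: the list.* A nonzero function in $\mathcal L_{8e-1}$ has fewer than $8e$ zeros, so evaluation at $P_1,\dots,P_{8e}$ is injective on this space. The map $G\mapsto G(P)$ is $K$-linear. Hence there are $\beta_i\in K'$ with

$$G(P)=\sum_{i=1}^{8e}\beta_i\,G(P_i)\qquad\text{for all }G\in\mathcal L_{8e-1}.\tag{3}$$

*Step 2: lifting $\xi$.* Since $(D+1)\gamma\ge e+2g$, (F1) shows that evaluation at $P$ maps $\mathcal L_{(D+1)\gamma}$ onto $K'$. Choose $\phi\in\mathcal L_\gamma$ with pole order exactly $\gamma$. We claim that

$$\mathcal L_{(D+1)\gamma}\subseteq\sum_{l=0}^{D-1}\phi^l\mathcal L_{2\gamma}.$$

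Indeed, any pole order $j$ with $2\gamma<j\le(D+1)\gamma$ can be written $j=l\gamma+j'$, with $l\le D-1$ and $\gamma<j'\le2\gamma$. By (F1), $j$ is then the pole order of an element of $\phi^l\mathcal L_{2\gamma}$. Subtracting a scalar multiple of that element lowers the pole order, and the claim follows by induction.

Put $\theta=\phi(P)$. By the claim, each $\xi\in(K')^8$ has the form

$$\xi=\sum_{l<D}\theta^l\,\mathbf f_l(P)\qquad\text{with }\mathbf f_l\in(\mathcal L_{2\gamma})^8.$$

*Step 3: the representation.* Fix $\Omega\subseteq K$ of size $D^2$. For $z\in\Omega$ put $\mathbf h_z=\sum_{l<D}z^l\mathbf f_l\in(\mathcal L_{2\gamma})^8$. The entries of $\mu\big(\sum_{l<D} Z^l\mathbf f_l(P)\big)$ are polynomials in $Z$ of degree less than $D^2$. Interpolating their values at $Z=\theta$ gives $c_z\in K'$ with

$$c\,\mu(\xi)=\sum_{z\in\Omega}c_z\,\mu(\mathbf h_z(P)).$$

Choose $C_z\in\mathcal L_{(D+1)\gamma}$ with $C_z(P)=c_z$. The entries of $\sum_zC_z\,\mu(\mathbf h_z)$ lie in $\mathcal L_{(3D+1)\gamma}$, and $(3D+1)\gamma\le4D\gamma<8e$. Applying (3) to each entry gives

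$$c\,\mu(\xi)=\sum_{i=1}^{8e}\beta_i\sum_{z\in\Omega}C_z(P_i)\,\mu(\mathbf h_z(P_i)).$$

Each inner sum lies in $\Sigma_{D^2}(K)$. ∎

**Corollary 7.** *If $[K':K]=e$ and $|K|\ge\max(8e,D^2)$, then an $(8e,D^2)$-descent can be computed in time polynomial in $|K'|$.*

*Proof.* For $e<D$, use Lemma 5. Otherwise apply Lemma 6 to the rational function field, which has genus $0$ and $|K|+1$ rational places. Here $\mathcal L_j$ is the space of polynomials of degree at most $j$. The place $P$ is an irreducible polynomial of degree $e$, found by exhaustive search. All other steps are linear algebra. ∎

### 2.3 Proof of Proposition 3

Put $s=\lceil\log_pn\rceil$ and $\lambda=\lceil\log(2s)\rceil$, so that $\lambda\le s$. We build a chain of fields

$$\mathbb F_p\subset K_0=\mathbb F_{p^2}\subseteq K_1\subseteq L.$$

The intermediate field $K_1$ ensures that curves of positive genus are needed only at a scale small enough for exhaustive search.

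*From $K_0$ to $\mathbb F_p$.* Lemma 5 gives a $(2,D+1)$-descent.

*From $K_1$ to $K_0$.* We choose $e_1=[K_1:K_0]$ with $\lambda\le e_1\le s$ and compute an $(8e_1,D^2)$-descent. If $8\lambda\le p^2$, take $e_1=\lambda$ and use Corollary 7.

Suppose instead that $8\lambda>p^2$. Take $e_1=2Dp^i$, with $i\ge1$ minimal such that $e_1\ge\lambda$. Since $2Dp\le p^2/10<\lambda$, we have $i\ge2$. Since also $\lambda>p>8$,

$$e_1<p\lambda<\lambda^2\le2^{\lambda-2}<s.$$

The function field in (F3) has $g\le p^i$, so $e_1\ge\max(D,\,2gD,\,4g+3)$. It has at least $(p-1)p^i\ge16Dp^i+1=8e_1+1$ rational places. By (F2) and Lemma 6, the required descent exists.

To compute it, try all lists $(\beta_i)$, and for each pair $(c,\xi)$ try all representations (2). As $p$, $D$ and $e_1$ are at most $\lambda^2$, this takes time $2^{\lambda^{O(1)}}$. That is $n^{o(1)}$, because $\lambda=O(\log\log n)$.

*From $L$ to $K_1$.* Let $[L:K_1]=e_2=\lceil s/e_1\rceil$. We have $|K_1|\ge8^\lambda\ge8s\ge8e_2$ and $|K_1|\ge D^2$. So Corollary 7 gives an $(8e_2,D^2)$-descent.

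*Conclusion.* We have $s\le e_1e_2\le2s$. Thus $|L|=p^{2e_1e_2}\le(pn)^4$, and the subfield $L_0$ of order $p^{e_1e_2}$ has at least $n$ elements. Composing the three descents gives an $(a,r)$-descent $\beta_1,\dots,\beta_a$ from $L$ to $\mathbb F_p$, with

$$a=128e_1e_2\le256s,\qquad r=D^4(D+1)\le p^5.$$

Given $c,x\in L$, apply this descent and then Lemma 4. We obtain sets $S_1,\dots,S_a\subseteq\mathbb F_p^8$ with

$$c\,\mu(x,x^d,\dots,x^{d^7})=\sum_{i=1}^a\sum_{z\in S_i}\beta_i\,\mu(z).$$

Index coordinates by pairs $(i,z)\in[a]\times\mathbb F_p^8$. Let $b(c,x)$ be the indicator vector of $\{(i,z):z\in S_i\}$. Let column $(i,z)$ of $T$ be $\beta_i\mu(z)$, restricted to the $k$ positions specified at (1). Then the required identity holds, and

$$t=ap^8=O(ks)=O(k\lceil\log n/\log k\rceil).\qquad∎$$

## 3. From residues to real weights

The next lemma combines $p$-adic lifting [10] with the rounding idea of Frank and Tardos [11]. It uses the following result of Lenstra, Lenstra and Lovász [15, Prop. 1.39].

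**(LLL)** Given $\alpha\in\mathbb Q^t$ and a rational $0<\delta<1$, one can find in polynomial time $z\in\mathbb Z^t$ and an integer $q$ with $1\le q\le2^{t^2}\delta^{-t}$ and $\|z-q\alpha\|_\infty\le\delta$.

**Lemma 8.** *Let $A\in\{0,1\}^{t\times n}$ and let $p$ be prime. Suppose every $M$-sparse $x\in\mathbb F_p^n$ can be recovered from $Ax$ in deterministic polynomial time. Then the same holds for every $M$-sparse $x\in\mathbb R^n$.*

*Proof.* By hypothesis, any set of at most $M$ columns of $A$ is independent modulo $p$, and hence over $\mathbb R$. Write $U_S$ for the real span of the columns indexed by $S$.

*Integer data.* First suppose that $z=Ax'$ is an integer vector, where $x'$ is real and $M$-sparse. We show how to find the support of $x'$.

The columns in this support have a maximal minor $\Delta$ not divisible by $p$. By Cramer's rule, $\Delta x'$ is an integer vector with entries at most $t!\,\|z\|_\infty$ in absolute value. In particular, $x'$ can be reduced modulo powers of $p$.

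Decode $z\bmod p$ to obtain $g\in\{0,\dots,p-1\}^n$ with $g\equiv x'\pmod p$. The vector $(x'-g)/p$ is again $M$-sparse, its denominators are prime to $p$, and its image is the known integer vector $(z-Ag)/p$. Repeating $\ell$ times gives $x'\bmod p^\ell$. Once $p^\ell>t!\,\|z\|_\infty$, this has the same support as $x'$.

*Real data.* Now let $y=Ax$, and let $S$ be the unknown support of $x$. We maintain a set $S_0\subseteq S$, initially empty. If $y\in U_{S_0}$, solving a linear system gives $x$.

Otherwise, project $y$ orthogonally onto $U_{S_0}^\perp$ and rescale. This gives $y'\in U_S\cap U_{S_0}^\perp$ with $\|y'\|_\infty=1$. Put $B=(t+1)!$ and $\delta=1/(4B)$. By binary search, find a rational vector $\alpha$ of polynomial bit length with

$$\|\alpha-y'\|_\infty\le2^{-t^2}\delta^{t+1}.$$

Then (LLL) gives $z\in\mathbb Z^t$ and $q\ge1$ with $\|z-qy'\|_\infty\le1/(2B)$. In particular, $z\ne0$.

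If an integer vector $a$ satisfies $\|a\|_1\le B$ and $a\cdot y'=0$, then $|a\cdot z|\le1/2$, and so $a\cdot z=0$. We apply this in two ways.

- By Cramer's rule, $U_S^\perp$ is spanned by integer vectors with at most $|S|+1$ nonzero entries, each at most $|S|!$ in absolute value. Hence $z\in U_S$.
- The columns indexed by $S_0$ are orthogonal to $y'$ and have $\ell_1$-norm at most $t$. Hence $z\in U_{S_0}^\perp$.

Thus $z=Ax'$, where the support of $x'$ is contained in $S$ but not in $S_0$. Find this support as above and add it to $S_0$. The process ends after at most $M$ iterations. ∎

## 4. Sparse matrices with few rows

A *rectangle query* to a matrix $X$ returns $\sum_{u\in I,\,v\in J}X_{uv}$ for chosen sets $I$ and $J$.

Let $W$ be the symmetric weighted adjacency matrix of the hidden graph, so that $Q(S)=\frac12\mathbf 1_S^{\mathsf T}W\mathbf 1_S$. Expanding shows that

$$\mathbf 1_I^{\mathsf T}W\mathbf 1_J=Q(I\cup J)+Q(I\cap J)-Q(I\setminus J)-Q(J\setminus I).\tag{4}$$

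So a rectangle query to $W$ costs four additive queries.

**Proposition 9.** *Fix $0<\varepsilon\le1$. Let $M,n\ge2$ and $N=2^h\le2M^{1-\varepsilon}$. There is a list of $O_\varepsilon(M\lceil\log n/\log M\rceil)$ rectangle queries whose answers determine every real $M$-sparse $N\times n$ matrix. Both construction and decoding take deterministic time polynomial in $M$ and $n$.*

The idea is to identify the matrix positions with points on a curve, so that changing the row only changes signs of coordinates. The resulting parity checks can be measured by rectangles. We then decode with error locators, as for algebraic-geometry codes [19].

*Proof.* Put

$$j=\lfloor(M+1)/N\rfloor+1+h,\qquad k=2j+h.$$

Then $k\ge2M/N\ge M^\varepsilon$ and $Nk=O(M+Nh)=O_\varepsilon(M)$. Apply Proposition 3 with parameters $k$ and $n+h$.

*The points.* Choose distinct $c_1,\dots,c_h,y_1,\dots,y_n\in L_0$. Every element of $L_0$ is a square in $L$, so there are nonzero $\rho_{v,i}\in L$ with $\rho_{v,i}^2=y_v-c_i$. Index the rows by $u\in\{0,1\}^h$, and put

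$$P_{uv}=\big(y_v,\,(-1)^{u_1}\rho_{v,1},\dots,(-1)^{u_h}\rho_{v,h}\big).$$

These points are distinct because $p$ is odd. Elements of the ring

$$\mathcal R=L[Y,Z_1,\dots,Z_h]\big/\big(Z_i^2-(Y-c_i):i\le h\big)$$

can be evaluated at them.

The ring $\mathcal R$ is free over $L[Y]$, with basis $Z^\tau=\prod_iZ_i^{\tau_i}$ for $\tau\in\{0,1\}^h$. No nonempty product of distinct polynomials $Y-c_i$ is a square in $L(Y)$. Their square roots therefore generate a field extension of degree $2^h$, and $\mathcal R$ embeds in it. So $\mathcal R$ is a domain.

Let $\mathcal R_a$ be the span of the monomials $Y^lZ^\tau$ with $l<a$. It has dimension $aN$, and $\mathcal R_j\mathcal R_j\subseteq\mathcal R_k$.

*The queries.* Write $\rho_v^\tau=\prod_i\rho_{v,i}^{\tau_i}$. For each $\tau\in\{0,1\}^h$, $\sigma\in\{0,1\}$ and $i\in[t]$, query the rectangle

$$\{u:\ u\cdot\tau\equiv\sigma\ (\mathrm{mod}\ 2)\}\times\{v:\ b(\rho_v^\tau,y_v)_i=1\}.$$

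There are $2Nt=O_\varepsilon(M\lceil\log n/\log M\rceil)$ queries. By Lemma 8, it suffices to decode an $M$-sparse matrix $X$ over $\mathbb F_p$.

For each $\tau$, subtract the vector of answers with $\sigma=1$ from the vector of answers with $\sigma=0$, and apply $T$. This gives

$$\sum_{u,v}X_{uv}(-1)^{u\cdot\tau}\rho_v^\tau\,y_v^{\,l}\qquad(0\le l<k).$$

Hence we know the linear functional $\Lambda(f)=\sum_{u,v}X_{uv}f(P_{uv})$ on all of $\mathcal R_k$.

*Claim: on any set $E$ of at most $M+1$ of the points, every function $E\to L$ is the restriction of an element of $\mathcal R_j$.*

Since $\dim\mathcal R_{j-h}>M+1$, some nonzero $f\in\mathcal R_{j-h}$ vanishes on $E$. In the basis $(Z^\tau)$, multiplication by $f$ is a matrix $\Phi$ over $L[Y]$ whose entries have degree less than $j$. It is nonsingular because $\mathcal R$ is a domain.

The points are distinct, so any function on $E$ is the restriction of some $g\in\mathcal R=L[Y]^N$. Write $\Phi^{-1}g=q+r$, where $q$ has polynomial entries and the entries of $r$ are rational functions of negative degree. Then $g-fq=\Phi r$ has polynomial entries of degree less than $j$. So $g-fq$ lies in $\mathcal R_j$, and it agrees with $g$ on $E$. This proves the claim.

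*Decoding.* Let $E=\{P_{uv}:X_{uv}\neq0\}$. By linear algebra, compute

$$\mathcal I=\{f\in\mathcal R_j:\ \Lambda(fg)=0\text{ for all }g\in\mathcal R_j\}.$$

By the claim, $g$ can restrict on $E$ to the indicator of any one point. So $\mathcal I$ consists exactly of the elements of $\mathcal R_j$ that vanish on $E$.

Applying the claim to $E$ together with one further point shows that the common zeros of $\mathcal I$ among the $P_{uv}$ are exactly the points of $E$. This finds $E$. Finally, $X_{uv}=\Lambda(g)$ for any $g\in\mathcal R_j$ that restricts on $E$ to the indicator of $P_{uv}$. ∎

**Proof of Theorem 2.** Take $N=1$, $M=m$ and $\varepsilon=1$ in Proposition 9. ∎

**Proof of Theorem 1(c).** Take $M=2m$. Pad $W$ with zero rows until it has $N=2^h<2n$ rows. Then $N\le2M^{1-\varepsilon'}$ with $\varepsilon'=\varepsilon/(1+\varepsilon)$. Apply Proposition 9 and (4). ∎

## 5. One list of queries for all graphs

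In this section and the next, put $M=\max(2m,2^{80})$. Let $N$ be the power of two with $M^{3/4}\le N<2M^{3/4}$. The matrix $W$ is $M$-sparse, and

$$M\lceil\log n/\log M\rceil=O(m\log n/\log m).$$

For a map $\eta:U\to U'$ between finite sets, let $H_\eta$ be the matrix that sums over fibres:

$$(H_\eta x)_a=\sum_{u:\,\eta(u)=a}x_u.$$

Replacing a matrix $X$ by $H_\eta X$ or $XH_\eta^{\mathsf T}$ does not increase the number of nonzero entries. A rectangle query to the new matrix is a rectangle query to $X$.

A family $\eta_1,\dots,\eta_\Delta:U\to U'$ is a *$(\kappa,\delta)$-expander* if

$$\sum_{i=1}^\Delta|\eta_i(S)|>(1-\delta)\Delta|S|\qquad\text{for all }S\subseteq U\text{ with }1\le|S|\le\kappa.$$

The next two lemmas are standard; the decoder in the second is that of [18, 22].

**Lemma 10.** *Let $c\ge1$ be an integer, and suppose $\kappa/|U'|\le4M^{-1/4}$. Then $\Delta=64(\lceil\log_M|U|\rceil+c+1)$ independent uniformly random maps form a $(\kappa,1/8)$-expander with probability at least $1-2M^{-c-1}$.*

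*Proof.* Fix $S$ of size $j\le\kappa$, and expose its $\Delta j$ images one at a time. Each repeats an earlier value of the same map with conditional probability at most $4M^{-1/4}$. Failure requires at least $\Delta j/8$ repeats. Its probability is therefore at most

$$2^{\Delta j}(4M^{-1/4})^{\Delta j/8}=(2^{10}M^{-1/4})^{\Delta j/8}\le M^{-\Delta j/64}.$$

A union bound gives $\sum_{j\ge1}(|U|M^{-\Delta/64})^j\le2M^{-c-1}$. ∎

**Lemma 11.** *Let $(\eta_i)$ be a $(3\kappa,1/4)$-expander, with $\kappa\ge1$. There is a deterministic algorithm that takes the vectors $H_{\eta_i}x$, always stops in polynomial time, and outputs $x$ whenever $x\in\mathbb R^U$ is $\kappa$-sparse.*

*Proof.* Start with $\hat x=0$. Call the entries of the vectors $H_{\eta_i}(x-\hat x)$ *residuals*. Each $u\in U$ contributes to $\Delta$ residuals. If, for some $u$, more than $\Delta/2$ of these equal the same nonzero number, add that number to $\hat x_u$. Repeat while possible. Each step reduces the number of nonzero residuals, so there are at most $\Delta|U'|$ steps.

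Suppose $x$ is $\kappa$-sparse. Then at most $\Delta\kappa$ residuals are nonzero at any time. Let $S$ be the support of $x-\hat x$, and suppose $1\le|S|\le3\kappa$. By expansion, more than $\Delta|S|/2$ residuals receive a contribution from exactly one element of $S$. It follows that $|S|<2\kappa$, and that some $u\in S$ permits another step.

Initially $|S|\le\kappa$, and each step changes $|S|$ by at most one. By induction, $|S|<2\kappa$ throughout. The algorithm can therefore stop only when $S$ is empty. ∎

The ordering argument in the next proof is borrowed from [1].

**Lemma 12.** *If $(\zeta_i)$ is a $(2\kappa,\delta)$-expander on $U$, then the maps $(u,v)\mapsto(\zeta_i(u),\zeta_i(v))$ form a $(\kappa,2\delta)$-expander on $U\times U$.*

*Proof.* Let $E\subseteq U\times U$ with $1\le|E|\le\kappa$. List the elements occurring as coordinates in $E$ as $u_1,\dots,u_r$, so that their numbers of occurrences satisfy $a_1\ge\dots\ge a_r$. Then $r\le2\kappa$ and $\sum_ja_j=2|E|$.

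Say that $u_j$ *repeats under $\zeta_i$* if $\zeta_i(u_j)=\zeta_i(u_l)$ for some $l<j$. Let $c_j$ be the number of such $i$. Expansion gives $c_1+\dots+c_j<\delta\Delta j$ for every $j$. By partial summation,

$$\sum_ja_jc_j<\delta\Delta\sum_ja_j=2\delta\Delta|E|.$$

For each $i$, discard the pairs having a coordinate that repeats under $\zeta_i$. The remaining pairs have distinct images. Summed over $i$, at most $\sum_ja_jc_j$ pairs are discarded. ∎

**Proof of Theorem 1(a).** We may assume that $c$ is an integer. Use Lemma 10 to sample two families:

- a $(6M,1/8)$-expander of $O(\lceil\log n/\log M\rceil)$ maps $\zeta_i:[n]\to[M^2]$;
- a $(3\sqrt M,1/8)$-expander of $O(1)$ maps $\eta_l:[M^2]\to[N]$.

Both samples succeed with probability at least $1-4M^{-c-1}\ge1-m^{-c}$. This event does not involve the graph. Assume that it holds.

Put $W_i=H_{\zeta_i}WH_{\zeta_i}^{\mathsf T}$, a symmetric $M$-sparse matrix. Each $H_{\eta_l}W_i$ is an $M$-sparse $N\times M^2$ matrix. By Proposition 9 with $\varepsilon=1/4$, we recover it from $O(M)$ non-adaptive rectangle queries to $W$. By (4), the total is $O(m\log n/\log m)$ additive queries.

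Next we recover each $W_i$. Apply Lemma 11 to each of its columns, with $\kappa=\sqrt M$, and let $X$ be the matrix of outputs. A column can be wrong only if it has more than $\sqrt M$ nonzero entries in $W_i$. So $W_i-X$ has at most $\sqrt M$ nonzero columns. Consequently *every* column of

$$(W_i-X)^{\mathsf T}=W_i-X^{\mathsf T}$$

is $\sqrt M$-sparse. We know the matrices $H_{\eta_l}(W_i-X^{\mathsf T})$. A second application of Lemma 11 to each column therefore gives $W_i-X^{\mathsf T}$, and hence $W_i$.

Finally, regard $W$ as an $M$-sparse vector indexed by $[n]\times[n]$. Then $W_i$ is its vector of fibre sums under $\zeta_i\times\zeta_i$. By Lemma 12, these maps form a $(3M,1/4)$-expander. Lemma 11 recovers $W$. ∎

## 6. Positive weights in three deterministic rounds

**Proof of Theorem 1(b).** For any $\eta:[n]\to[N]$, Proposition 9 and (4) give $H_\eta W$ with $O(m\log n/\log m)$ non-adaptive queries. We use a constant number of maps $\eta$. Maps defined only on a subset of $[n]$ are extended arbitrarily.

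*Round 1.* Take $\eta$ constant. This gives the column sums of $W$. By positivity, we learn the set $U$ of non-isolated vertices, and $|U|\le M$.

*Round 2.* Choose $\eta$ to split $U$ into $N$ classes of size at most $2M^{1/4}$, and obtain $H_\eta W$. For $v\in U$ put

$$C_v=\{u\in U:\ (H_\eta W)_{\eta(u),v}\ne0\}.$$

By positivity, $C_v$ contains all neighbours of $v$. Also $\sum_v|C_v|\le2M^{5/4}$. Hence the set $B=\{v\in U:|C_v|>M^{5/8}\}$ has at most $2M^{5/8}$ elements.

Put $T_v=C_v$ for $v\in U\setminus B$, and $T_v=B$ for $v\in B$. In both cases $|T_v|\le2M^{5/8}$.

*Round 3.* Consider the at most $M^2$ pairs $(u,v)$ with $v\in U$ and $u\in T_v$. A map $\eta$ *isolates* such a pair if $\eta(u)\ne\eta(u')$ for all $u'\in T_v\setminus\{u\}$. We construct 21 maps that together isolate every pair.

Let $\Pi$ be the set of pairs not yet isolated. Form a multigraph on $U$ with one edge $uu'$ for each $(u,v)\in\Pi$ and each $u'\in T_v\setminus\{u\}$. It has at most $2M^{5/8}|\Pi|$ edges. Colour its vertices one at a time with $N$ colours, always choosing a colour that creates the fewest monochromatic edges. At most a $1/N$ fraction of the edges become monochromatic. So this colouring isolates all but at most

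$$2M^{-1/8}|\Pi|\le M^{-1/10}|\Pi|$$

pairs of $\Pi$. After 21 repetitions, no pair remains.

Obtain $H_\eta W$ for these 21 maps. Any vector supported on $T_v$ can be read directly from its fibre sums under them. This gives column $v$ of $W$ for every $v\in U\setminus B$.

For $v\in B$, the entries $W_{uv}$ with $u\notin B$ are now known by symmetry. Subtract their contributions from the fibre sums. What remains of column $v$ is supported on $B=T_v$, and is read off in the same way. ∎
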